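# An exponentially sharp transition with compact directed percolation exponents in the triplet-creation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional triplet-creation model analytically at high diffusion probability $D$. Let $N$ be of order $(1-D)^{-1/2}$. We prove that the stationary density rises from $0$ to $5/6+o(1)$ within an interval of creation rates of width $e^{-cN}$, which contains the thresholds for both stationary activity and spreading. Previously this width was known only to tend to zero. We also prove that critical spreading has the exponents of compact directed percolation, for times up to $e^{cN}$ and for distances from the threshold down to $e^{-cN}$. The behavior inside the exponentially small interval is left open.

## 1 Introduction

Two questions arise for a colony of replicators that reproduce only by cooperation: whether it can settle an empty region, and what density it then sustains. Both answers change at a nonequilibrium phase transition into an absorbing state. A standard one-dimensional example is the triplet-creation model of Dickman and Tomé [1], in which three adjacent particles are needed to produce a fourth.

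Simulations of this model disagree at high diffusion. Dickman and Tomé found a discontinuous transition, as did Fiore and de Oliveira [2]. Cardozo and Fontanari [3] reached the same conclusion from spreading exponents close to those of compact directed percolation (CDP) [4], namely $\delta=1/2$, $\eta=0$, $z=1$ and $\beta'=1$. Hinrichsen [5] had argued that such behavior is a transient preceding ordinary directed percolation (DP), and Park [6] later found DP in longer simulations. Ódor and Dickman [7] saw an apparent jump, but argued for continuity through a heuristic mapping to a modified CDP process.

Rigorous work starts from the reaction-diffusion limit of rapidly stirred systems [8]. Durrett and Neuhauser [9] showed that the critical creation rate tends to the value at which the limiting front stands still, and that above this value the density tends to its mean-field level. Recently Durrett proved that the critical process dies out when there is no diffusion [10], and announced that the transition is discontinuous at large finite diffusion [11]. The argument in [11] applies a law of large numbers, stated for a fixed time, at a time that grows with the stirring rate. We do not see how it excludes a low mean density made of large dense and empty domains, and we do not use it. Even if granted, it leaves densities between about $0.47$ and $5/6$ possible on an interval of creation rates known only to shrink to zero, and it determines no exponents.

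Here we prove two results, with $N$ of order $(1-D)^{-1/2}$. First, the whole rise of the density takes place within an interval of width $e^{-cN}$. Second, at a distance $\Delta\ge0$ above the threshold, the survival probability, mean population and mean-square spread of a colony obey
$$P(t)\approx t^{-1/2}+\Delta,\qquad \mathcal M(t)\approx 1+\Delta^2t,\qquad R^2(t)\approx t+\Delta^2t^2$$
for exponentially long times, up to factors $e^{o(N)}$. The exponents measured in [3] are thus exact on an exponentially large range of scales. We do not decide whether the density is continuous at a fixed $D<1$.

The main tool is an auxiliary Markov chain for the edge of the colony. It is exactly monotone, has an exact martingale, and follows the true edge for exponentially long times. It is a variant of Durrett's reset approximations [12]. Brownian fluctuations of fronts in related systems have been obtained in a scaling limit [13], but we need control over far longer times.

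Section 2 defines the model and recalls its mean-field equation. Section 3 develops the estimates and the edge chain. The theorems are stated and proved in Sect. 4 and discussed in Sect. 5.

## 2 The triplet-creation model

We take the rules of [3] in continuous time on the infinite chain. A particle attempts a jump to a random neighboring site at rate $D$ and decays at rate $\gamma=(1-D)/(1+\lambda)$. If it is the center of an occupied triplet, it attempts at rate $\lambda\gamma$ to create a particle at one of the two flanking sites. Attempts onto occupied sites fail. Put
$$\lambda_*=\frac{216}{25},\qquad N^2=\frac{(1+\lambda_*)D}{2(1-D)},\qquad d=\frac{1+\lambda_*}{1+\lambda},\qquad b=\lambda d .$$
With lattice spacing $1/N$ and time unit $(1+\lambda_*)/(1-D)$, the process $\xi_t$ is generated by independent Poisson marks:

- *Exchange*, at rate $N^2$ per bond, swaps the values at the two ends.
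- *Death*, at rate $d$ per site, empties the site.
- *Birth*, at rate $b/2$ per site and side, fills the site (the target) if the three nearest sites on that side (the parents) are occupied.

Every mark preserves the order of configurations. Raising $\lambda$ at fixed $D$ adds births and removes deaths. The proofs apply equally to the convention $d=1$, $b=\lambda$ of [9, 11].

Let $\hat\xi_t$ be the process started from the full lattice, and $\rho(\lambda)$ its limiting density. Define $\lambda_e=\inf\{\lambda:\rho(\lambda)>0\}$. Let $\lambda_f$ be the infimum of the $\lambda$ at which some finite colony can survive forever.

Throughout, $N$ is large and $(b,d)=(\lambda_*,1)+O(N^{-1/6})$. The positive constants $C,c$ do not depend on $N$, $\lambda$ or the initial configuration. Configurations are also viewed as step functions on $\mathbb R$.

The mean-field equation is
$$\partial_tu=\partial_x^2u+f(u),\qquad f(u)=bu^3(1-u)-du .$$
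Write $\Psi_t$ for its flow, and $\Psi^*_t$ for the flow at $(b,d)=(\lambda_*,1)$. At these values $f$ has the zeros $0$, $(1+\sqrt{21})/12$ and $5/6$ in $[0,1]$, and $\int_0^{5/6}f=0$. For data in $[0,1]$,
$$|\Psi_tu-\Psi_tu'|\le e^{Ct}e^{t\partial_x^2}|u-u'| .\tag{1}$$
We use three standard facts. The constants in the first two are uniform for $(b,d)$ near $(\lambda_*,1)$.

**(F1)** There is a decreasing wave $\phi(x-Vt)$ joining the upper zero of $f$ to $0$ [14]. Since $V\int\phi'^2$ equals the integral of $f$ between these zeros, $V$ has the sign and the order of magnitude of $b/d-\lambda_*$.

**(F2)** The barriers of Fife and McLeod [14]: there is $\mu>0$ such that, if $0\le q\le1/4$ and $\phi(x-y_1)-q\le u\le\phi(x-y_2)+q$, then
$$\phi(x-y_1-Vt+Cq)-qe^{-\mu t}\le\Psi_tu\le\phi(x-y_2-Vt-Cq)+qe^{-\mu t}.$$

**(F3)** A solution defined for all real times and trapped between two translates of the wave is itself a translate [15].

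Fix $K$ and consider all data with $u\ge4/5$ on $(-\infty,-K]$ and $u\le1/10$ on $[K,\infty)$. For these, $\Psi^*_tu$ approaches the set of bounded translates of $\phi$, uniformly in $x$ and in the data. Otherwise, counterexamples at times $t_k\to\infty$, shifted in time, would by (F2) and parabolic compactness have a limit contradicting (F3).

## 3 Methods

### 3.1 Dense and dilute regions

Let $S_t$ and $k_t(x,y)$ be the semigroup and kernel of the walk that jumps by $\pm1/N$ at rate $N^2$ each. Let $g(\xi)(x)$ be the birth rate minus the death rate at $x$. It is a multilinear polynomial in the seven values $\xi(x+i/N)$, $|i|\le3$, and it equals $f(u)$ when all seven are replaced by $u$.

We need an estimate of a type known from [16]. For seven labelled particles moved by the exchange marks for a time $t$,
$$\text{total variation distance from independent walks}\le C(N^2t)^{-1/3}.\tag{2}$$
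To prove it, take unit jump rates and put $T=N^2t$. The two generators differ only when two particles are adjacent, and then by a mixed second difference in their coordinates. Adjacency at time $s$ has probability at most $C(1+s)^{-1/2}$. For a function bounded by one and evolved by independent walks for time $T-s$, the mixed difference is at most $C(1+T-s)^{-1}$. Duhamel's formula bounds the distance by the integral of the product, which is at most $CT^{-1/3}$.

**Lemma 1.** *Fix $\theta\in(0,1]$ and $T>0$. For any $\xi_0$, $t\le T$, $x\in\mathbb R$, $a\in(0,\theta]$ and $p\ge2$, with $m=N\sqrt a$,*
$$\|\Psi_\theta\xi_t(x)-\Psi_{\theta+t}\xi_0(x)\|_{L^p}\le C\big(a+\sqrt{p/m}\,\big).$$

*Proof.* We may assume $p\le m$. At times at least $a$, the kernel is bounded by $C/m$. For a lattice site $x$, Dynkin's formula gives
$$S_a\xi_t(x)=S_{t+a}\xi_0(x)+\int_0^tS_{t+a-s}\,g(\xi_s)(x)\,ds+M .\tag{3}$$
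The martingale $M$ has jumps at most $C/m$. Its predictable variation is also at most $C/m$; for the exchanges this follows from $N^2\sum_y(\nabla k_s)^2=-\frac12\partial_s\sum_yk_s^2$. Bernstein's inequality gives $\|M\|_p\le C\sqrt{p/m}$.

Fix $s\ge a$ and condition on $\xi_{s-a}$. Let $\zeta$ be obtained from it by applying only the exchanges in $(s-a,s]$. Then $\xi_s(y)=\zeta(y)$ unless the exchange path ending at $y$ was the target of a birth or death. Given the exchanges, these events are independent and have probability at most $Ca$. By Hoeffding's inequality, replacing $\xi_s$ by $\zeta$ in the integrand costs $C(a+\sqrt{p/m})$ in $L^p$.

The finite marginals of $\zeta$ are strongly Rayleigh [17, Theorem 5.2]. A 1-Lipschitz function of $n$ such variables deviates from its mean by more than $x$ with probability at most $5e^{-x^2/48n}$ [18, Theorem 3.2]. Split $S_{t+a-s}g(\zeta)$ into blocks of $\lceil m\rceil$ sites. Each block fluctuates in $L^p$ by at most $C\sqrt{pm}$ times the maximum of the kernel on that block. The kernel is unimodal, so these maxima sum to at most $C/m$. The total fluctuation is therefore at most $C\sqrt{p/m}$. By (2), $Eg(\zeta)=f(S_a\xi_{s-a})+O(m^{-2/3})$.

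The local central limit theorem and the bound $|\partial_x\Psi_s\xi_0|\le C/\sqrt s$ turn the integral form of the mean-field equation into
$$\Psi_{t+a}\xi_0=S_{t+a}\xi_0+\int_a^tS_{t+a-s}f(\Psi_s\xi_0)\,ds+O(a+1/m).$$
Subtract this from (3). The quantity $e(t)=\sup_x\|S_a\xi_t(x)-\Psi_{t+a}\xi_0(x)\|_p$ satisfies
$$e(t)\le C\big(a+\sqrt{p/m}\big)+C\int_0^te(s)\,ds .$$
Apply Gronwall's inequality. Since $\Psi_a\xi_t=S_a\xi_t+O(a+1/m)$, the lemma holds for $\theta=a$, and the gradient bound extends it to real $x$. Finally apply $\Psi_{\theta-a}$ and (1). ∎

Let $\mathcal E$ be the absolute value of the difference in Lemma 1. We apply Markov's inequality twice: once with $a$ a small constant and $p=cN$, and once with $a=N^{-1/4}$ and $p=N^{1/4}$. For each fixed $\varepsilon>0$ this gives
$$P(\mathcal E>\varepsilon)\le e^{-c(\varepsilon)N},\qquad P(\mathcal E>CN^{-1/4})\le e^{-N^{1/4}}.\tag{4}$$
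As $\mathcal E$ is Lipschitz in $x$, these bounds hold simultaneously on an interval $I$ at the cost of a factor $N(1+|I|)$.

Let $h>0$ be a small constant, fixed by the next two proofs. The *profile* of $\xi$ is $\bar\xi=\Psi^*_{h^2}\xi$. We call $\xi$ *dense* where $\bar\xi\ge4/5$ and *dilute* where $\bar\xi\le1/10$. In both cases a discrepancy tends to disappear.

**Lemma 2.** *Let $w(y)=e^{-h^2|y-y_0|}$, and let $\xi'$ be $\xi$ with one extra particle at $x$. Evolve both with the same marks. Then*
$$E\sum_yw(y)(\xi'_h-\xi_h)(y)\le Cw(x).$$
*If $\xi$ is dense throughout $[x-2,x+2]$, or dilute throughout it, $C$ can be replaced by $1-h/4$.*

*Proof.* In this proof $C$ does not depend on $h$. For $s\le1$ we have $S_sw=(1+O(h^2))w$. The expectation of (3), with $a=0$, and Gronwall's inequality give the first claim. They also bound the left side by
$$(1+Ch^2)w(x)+\int_0^hA_s\,ds,\qquad A_s=\sum_yw(y)E[g(\xi_s')-g(\xi_s)](y),$$
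where $|A_s|\le Cw(x)$.

Replacing both processes by their exchange-only versions changes $A_s$ by at most $Csw(x)$. Indeed, let $X$ be the exchange path from $x$. The replacement is exact unless a birth or death has involved $X$, as target or parent, or has targeted a path ending within six sites of $X_s$. Given the exchanges, this has probability at most $Cs$. Any further discrepancies are dominated by the descendants of $X$ in a branching walk, whose expected total weight is at most $Csw(x)$.

For $s\ge h^2$, replace the seven backward exchange paths near $y$ by independent walks. Only outcomes in which some path ends at $x$ contribute. The error is thus a kernel in $x-y$ whose total mass is $o(1)$ by (2), and which is bounded by a constant times the sum of seven walk kernels. By Cauchy–Schwarz its weighted mass is $o(1)w(x)$. Multilinearity now gives
$$A_s=\sum_yw(y)f'(S_s\xi(y))\,k_s(y,x)+\big(O(s)+o(1)\big)w(x).$$

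We have $\bar\xi=S_{h^2}\xi+O(h^2)+o(1)$. For small $h$, the hypothesis therefore puts $S_s\xi(y)$ in $[0,1/8]\cup[3/4,1]$ whenever $|y-x|\le1$ and $h^2\le s\le h$. On this set $f'\le-0.6$. The other sites contribute $O(h)w(x)$. So $A_s\le-w(x)/2$ on $[h^2,h]$, and the total is at most $(1-h/2+Ch^2)w(x)$. ∎

A profile inequality holds *with margin* if it holds with $h/20$ to spare. Fix $K$ so large that the standing wave has $\phi(-K)\ge0.83$ and $\phi(K)\le0.05$, and that changes at distance at least $K$ alter a profile by less than $h/20$.

A configuration has a *front at $y$* on an interval if, within that interval, it is dense on $(-\infty,y-K]$ and dilute on $[y+K,\infty)$. Let $W$ be $N^2$ rounded up to a lattice length. Below we decrease the constant $c_0>0$ finitely many times to absorb powers of $N$.

**Lemma 3.** *There is a constant $T_0\in h\mathbb N$ such that the following hold for $0<t\le2N$.*

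*(a) Let $\xi_0$ be dense (dilute) on $I$, and let $t\in h\mathbb N$. Except with probability $(1+|I|)e^{-c_0N}$, $\xi_t$ is dense (dilute), with margin, on $I$ shortened by $t/h$ at each end. For other $t$, the dense case gives $\bar\xi_t\ge3/4$ on $I$ shortened by $1+t/h$.*

*(b) Let $\xi_0$ have a front at $y$ on $\mathbb R$, and let $t\in T_0\mathbb N$. Except with probability $e^{-c_0N}$, $\xi_t$ has a front, with margin, at some $y_t$ on $[y-4W,y+4W]$, and $|y_t-y|\le Ct$.*

*(c) In (b), $y_t=y+Vt+O(1+tN^{-1/4})$, except with probability $N^Ce^{-N^{1/4}}$.*

*Proof.* (a) We have $f(4/5)>0.08$ and $f(1/10)<-0.08$. Suppose a profile is at least $4/5$ on $[x-1,x+1]$. By comparison and (1), in time $h$ the flow raises its value at $x$ to at least $4/5+0.08h-O(h^2)$. Use (4) with $\varepsilon=h/50$ and iterate. The dilute case and a last incomplete step are treated in the same way.

(b) By the uniform convergence in Sect. 2, there is $T_0$ such that $\Psi^*_{T_0}$ brings any profile with a front at $y$ within $0.005$ of some $\phi(\cdot-y')$, with $|y'-y|\le C$. By (1), accuracy $0.01$ on a prescribed bounded interval requires the front only on a longer bounded interval. Now (4) with $\varepsilon=0.01$ gives the front inequalities near $y'$, and (a) gives them farther out. Iterate, starting from the interval $[y-5W,y+5W]$.

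(c) Put $u_j=\Psi_{h^2}\xi_{jT_0}$. By (4), $u_{j+1}=\Psi_{T_0}u_j+O(N^{-1/4})$ on $[y-5W,y+5W]$. Initially (F2) applies with $q_0=1/4$ and $y_1,y_2=y+O(1)$. Apply it at every step, shortening the interval by $\sqrt N$ each time so that, by (1), the exterior is negligible. We may take
$$q_{j+1}=e^{-\mu T_0}q_j+CN^{-1/4}\le1/4 .$$
The barriers then move by $Vt+O(\sum q_j)$, and $\sum q_j=O(1+tN^{-1/4})$. Every front position lies within $O(1)$ of the interval between the two barrier positions. ∎

**Lemma 4.** *There is a constant $A$ with the following property. Let $t\in h\mathbb N$, $1\le t\le2N$, and call $[x-At,x+At]$ the window of $x$. Except with probability $N^Ce^{-ct}$:*

*(a) $\xi_t(x)$ is an increasing function of the initial values in the window, and this function is determined by the marks in the window.*

*(b) If $\xi_0$ is dense on the window, then $\xi_t(x)=\hat\xi_t(x)$. If it is dilute there, then $\xi_t(x)=0$.*

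*By (a), the dynamics outside the window may be altered arbitrarily.*

*Proof.* (a) Trace the dependence of $\xi_t(x)$ backward, following exchanges and adding the three parents at each birth. The sums of $e^{\pm(y-x)}$ over the resulting lines have expected growth rate at most $C$. By Doob's inequality, some line leaves the window with probability at most $2e^{(C-A)t}$. This needs only bounded birth rates.

(b) We use path coupling [19]. For $A$ large, Lemma 3(a) keeps $\xi_{jh}$ dense within distance $At/2+2$ of $x$ up to time $t$. Center $w$ at $x$ and put $Z_j=\sum_y w(y)(\hat\xi_{jh}-\xi_{jh})(y)\le CN$. Pass from $\xi_{jh}$ to $\hat\xi_{jh}$ by adding one particle at a time. Every intermediate configuration is dense where $\xi_{jh}$ is, so Lemma 2 gives
$$EZ_{j+1}\le(1-h/4)EZ_j+N^C(e^{-ct}+e^{-c_0N}).$$
Iterate up to $j=t/h$. In the dilute case, interpolate between the empty configuration and $\xi_{jh}$. ∎

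### 3.2 The edge chain

Let $\tau$ be the first multiple of $T_0$ above $N$, and let $r(\xi)$ be the position of the rightmost particle. This particle advances by lattice steps at rate at most $N^2+b$. We call this the *Poisson bound*. In particular, it advances more than $2W$ during time $\tau$ with probability at most $e^{-N}$.

Let $F(\xi)$ be $\xi$ with all sites in $(-\infty,r(\xi)-W]$ filled. The states of the edge chain are the configurations $\omega=F(\omega)$. One step from $\omega$, with $r=r(\omega)$, consists of two operations:

1. Run the dynamics for time $\tau$, holding the sites in $(-\infty,r-2W]$ full and those in $(r+W,\infty)$ empty.
2. Apply $F$.

Both operations are increasing in $\omega$, because the held values increase with $r$. The step is also increasing in the birth marks and in $\lambda$.

Modulo translations the chain is finite. Every state can reach a filled half-line in one step, so there is a single closed class and it is aperiodic. Hence the following limits exist, where $E_0$ refers to starting from the filled half-line $(-\infty,0]$:
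$$v(\lambda)=\lim_n\frac{E_0\,r(\omega_n)}{n},\qquad U(\omega)=\lim_n\big[E_\omega r(\omega_n)-E_0r(\omega_n)\big].$$
The function $U$ is increasing, and translating $\omega$ by $x$ adds $x$ to it. Each state lies between the filled half-lines ending at $r-W$ and at $r$. Therefore
$$r(\omega)-W\le U(\omega)\le r(\omega),\qquad E_\omega U(\omega_1)=U(\omega)+v .\tag{5}$$
The increments of $U$ are at most $3W$ in absolute value, and $|v|\le2W$.

Call $\omega$ *good* if it has a front on $\mathbb R$ at some $y$ with $|y-r(\omega)|\le N^{3/2}$. A filled half-line is good.

**Lemma 5.** *Let $\omega$ be good, and let $\xi$ be the unconstrained process started from $\omega$ with the same marks. Except with probability $e^{-c_0N}$, we have $\omega_1=F(\xi_\tau)$, the state $\omega_1$ is good with front at $y_\tau$, and $|r(\omega_1)-r(\omega)|\le3N^{3/2}$.*

*Proof.* Lemma 3(b) provides $y_\tau=y+O(N)$, and density at $y_\tau-K$ forces $r(\xi_\tau)\ge y_\tau-2K$. Lemma 4(b) and the Poisson bound exclude particles beyond $y+K+A\tau$. Thus $r(\xi_\tau)=y_\tau+O(N)$.

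By Lemma 4(a), the held process equals $\xi_\tau$ on $[r-3W/2,r+W/2]$ and is empty to the right of this interval. Everything to the left of it is filled by $F$. Hence $\omega_1=F(\xi_\tau)$. Filling preserves density, and it preserves dilution to the right of the front because of the margin. ∎

An *island* with ends $y^-<y^+$ is a configuration supported in $[y^-,y^+]$ and dense on $[y^-+K,y^+-K]$. A filled interval is an example. If $\xi_0$ is an island of length at least $11W$, then $F(\xi_0)$ is good. Let $\omega_j^+$ be the chain started from it, with right edge $r_j$. Let $\omega_j^-$ be the mirror-image construction, with left edge $l_j$. Both chains use the marks of $\xi$.

**Lemma 6.** *Except with probability $n(n+y^+-y^-)e^{-c_0N}$, the following hold for $1\le j\le n$. Both chains are good, and $\xi_{j\tau}\le\min(\omega_j^+,\omega_j^-)$. If $r_i-l_i\ge10W$ for all $i\le j$, then $\xi_{j\tau}$ is dense, with margin, on $[l_j+W,r_j-W]$.*

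*Proof.* Goodness and domination follow from Lemma 5 and monotonicity. For the last claim we show by induction that $\xi_{j\tau}$ agrees with $\omega_j^+$ on $[r_j-W/2,\infty)$, agrees likewise with $\omega_j^-$, and is dense on $[l_j+W/4,r_j-W/4]$.

Compare $\xi$ over the next step with the unconstrained evolution of $\omega_j^+$. For $x\in[r_j-3W,r_j+2W]$, the window of $x$ lies either where they agree or where both are dense. By Lemma 4 they agree at $x$ at the end of the step, and both are empty farther right. Lemmas 3(b) and 5 now give agreement and density near the new right edge. The left edge is symmetric. Lemma 3(a) gives density, with margin, on $[l_j+W/2,r_j-W/2]$, which contains $[l_{j+1}+W,r_{j+1}-W]$. ∎

It remains to show that the edge fluctuates and responds to $\lambda$. Put
$$J=[\lambda_*-3N^{-1/5},\lambda_*+3N^{-1/5}],\qquad\sigma^2=\exp(-CN^{14/15}),$$
with $C$ large.

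**Lemma 7.** *Let $\lambda\in J$, let $U$ be the function in (5) at $\lambda$, and let $\omega$ be good.*

*(a) If $Y$ is a bounded function of the marks of the step, increasing in the birth marks, then $\operatorname{Var}(U(\omega_1)+Y)\ge\sigma^2$.*

*(b) Performing the step at $\lambda'\in J$, $\lambda'>\lambda$, raises $EU(\omega_1)$ by at least $\sigma^2(\lambda'-\lambda)$.*

*Proof.* Let $y$ be the front of $\omega$, and put $\ell=N^{1/15}$ and $s_1=N^{-1/6}$. Let $t_2$ be the multiple of $T_0$ nearest $N^{1/60}$, and $t_1$ the multiple of $t_2$ nearest $N^{1/5}$. Under $P_s$, $0\le s\le s_1$, raise $b$ to $b+s$ in the box $B=[y-\ell,y+\ell]\times[0,t_1]$ only. Write $\Gamma(s)=E_sU(\omega_1)$. We first prove
$$\Gamma(s_1)\ge\Gamma(0)+1/2.\tag{6}$$
The exceptional events in the next two paragraphs have total probability at most $N^Ce^{-cN^{1/60}}$.

Let $\xi\le\xi^B\le\xi^+$ be the unconstrained processes from $\omega$ with $b$ raised by $s_1$ nowhere, in $B$, and everywhere, respectively. By (F1) and Lemma 3(c), up to time $t_1$ the front of $\xi$ stays within $O(1)$ of $y$. The front of $\xi^+$ stays within $CN^{1/30}$ of $y$ and ends beyond $y+cN^{1/30}$. At multiples of $t_2$, all three processes are therefore dense on $[y-4W,y-\ell/4]$ and dilute on $[y+\ell/4,y+4W]$. Apply Lemma 4 over successive periods $t_2$. By induction, $\xi^B=\xi^+$ on $[y-\ell/2,y+\ell/2]$, because each window lies in the base of $B$ and in a region of agreement, density or dilution. So $\xi^B_{t_1}$ is dense on $[y-4W,y+cN^{1/30}]$.

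Let $\zeta$ be a copy of $\xi$ translated to the right by a lattice length in $[1,2]$. Run it independently until $t_1$, and with the marks of $\xi^B$ afterwards. At time $t_1$ it is dilute on $[y+C,y+4W]$. Since $At_2\ll N^{1/30}$, the window for the next period $t_2$ of each site in $[y-3W,y+3W]$ is dense for $\xi^B$ or dilute for $\zeta$. Lemma 4(b) gives $\zeta\le\xi^B$ on this interval at time $t_1+t_2$. Lemma 4(a) preserves the order on $[y-2W,y+2W]$ at time $\tau$, and identifies $\xi^B_\tau$ with the held process on $[r-3W/2,r+W/2]$. The modified chain step thus dominates $F(\zeta_\tau)$, which by Lemma 5 is a translated unmodified step. This proves (6).

Let $|B|\le3N\ell t_1$ be the number of sites of $B$ times its duration. The likelihood ratio $\mathcal L=dP_{s'}/dP_s$ of the Poisson marks satisfies
$$E_s\mathcal L^2=\exp\frac{|B|(s'-s)^2}{b+s}\le\exp(CN^{14/15}),\tag{7}$$
since $1+\frac1{15}+\frac15-\frac13=\frac{14}{15}$. By (6), the mean of $U(\omega_1)+Y$ rises by at least $1/2$ from $P_0$ to $P_{s_1}$. Cauchy–Schwarz and (7) give (a).

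For (b), Russo's formula gives $\Gamma'(s)=E_s\mathcal I$. Here $\mathcal I$ is the integral over $B$ of the increase in $U(\omega_1)$ caused by one added birth mark, so $0\le\mathcal I\le N^C$. By (6), $E_{s'}\mathcal I\ge1$ for some $s'$. For every $s$ it follows that
$$1\le E_s\mathcal I^2\,E_s\mathcal L^2\le N^Ce^{CN^{14/15}}\,\Gamma'(s).$$
The step at $\lambda'$ dominates the modified step with $s=b(\lambda')-b(\lambda)$, and $c(\lambda'-\lambda)\le s\le s_1$. Integrating $\Gamma'$ gives (b). ∎

**Lemma 8.** *For $\lambda<\lambda'$ in $J$,*
$$\tfrac12\sigma^2(\lambda'-\lambda)-e^{-c_0N/3}\le v(\lambda')-v(\lambda)\le N^C(\lambda'-\lambda).\tag{8}$$
*Moreover, $v$ has a zero $\lambda_0$ with $|\lambda_0-\lambda_*|\le N^{-1/5}$.*

*Proof.* Run the chain at $\lambda'$ from a filled half-line, and follow the function $U$ belonging to $\lambda$. The marks relevant to one step differ at the two parameters with probability at most $N^C(\lambda'-\lambda)$. With (5), this gives the upper bound.

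The mean increment of $U$ is at least $v(\lambda)$ in every state. It exceeds this by $\sigma^2(\lambda'-\lambda)$ in good states. For $n=\lceil e^{c_0N/2}\rceil$ steps, all states are good with probability at least $1/2$. Also $EU(\omega_n)\le nv(\lambda')+W$. Dividing by $n$ gives the lower bound.

At $\lambda=\lambda_*\pm N^{-1/5}$, Lemmas 3(c) and 5 move the front by $V\tau+O(N^{3/4})$ per step, where $\pm V\tau\ge cN^{4/5}$. After $\lceil N^2\rceil$ steps this displacement far exceeds the error $W$ in (5). Thus $v$ has opposite signs at these two points. It is nondecreasing, and it is continuous by (8). ∎

## 4 Results

Put $c_1=c_0/20$ and $c_2=c_1/10$. Let $\lambda_c$ denote either $\lambda_e$ or $\lambda_f$. We begin with the stationary transition.

**Theorem 1.** *For $D$ sufficiently close to $1$,*
$$|\lambda_c-216/25|\le2N^{-1/5},\qquad|\lambda_e-\lambda_f|\le e^{-c_2N}.$$
*The density vanishes for $\lambda\le\lambda_c-e^{-c_2N}$. Uniformly for $e^{-c_2N}\le\lambda-\lambda_c\le N^{-1/5}$, it equals $5/6+o(1)$ as $D\to1$.*

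*Proof.* We show that the sign of $v$ decides the outcome as soon as $|v|\ge e^{-c_1N}$.

*Extinction.* Suppose $v\le-e^{-c_1N}$, and put $n=\lceil e^{2c_1N}\rceil$. Start $\xi$ from a filled half-line. By Lemma 5, $\xi_{n\tau}\le\omega_n$ except with probability $ne^{-c_0N}$. Equation (5), the Poisson bound and Cauchy–Schwarz give
$$Er(\xi_{n\tau})\le nv+W+CnW(ne^{-c_0N})^{1/2}<0 .$$
Refill everything to the left of the edge at multiples of $n\tau$. This dominates the edge by a sum of independent increments of negative mean, as in [12]. With the Poisson bound at intermediate times, $r(\xi_t)\to-\infty$ almost surely. Together with the mirror statement, this kills every finite colony.

For large $M$, with positive probability the processes from $(-\infty,-M]$ and $[M,\infty)$ both recede to infinity without entering $[-1,1]$. They then never interact. Also $\hat\xi_1$ is empty on $(-M,M)$ with positive probability. Hence, with positive probability, every bounded interval is eventually empty forever in $\hat\xi$. This event is translation invariant, so by ergodicity of the marks it has probability one. Thus $\rho=0$.

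*Survival.* Suppose $v\ge e^{-c_1N}$. Let $L$ be $N^{10}/v$ rounded to a lattice length, and put $n=\lceil4L/v\rceil$. Call the block $[(2i-1)L,(2i+1)L]$ *active* if the restriction of the configuration to it is an island with those ends. This is an increasing property.

Start from such an island in $[-L,L]$. By (5) and Azuma's inequality, both edges stay within $L/2$ of their linear motion for $n$ steps, except with probability
$$C\exp(-cL^2/nW^2)\le e^{-cN^6}.$$
By Lemma 6 and the Poisson bound, with probability at least $1-e^{-c_0N/2}$ the colony never leaves $[-7L,7L]$ and ends dense, with margin, on $[-4L,4L]$. Both neighboring blocks are then active. This event depends only on the initial island and the marks in $[-8L,8L]\times[0,n\tau]$.

The block comparison theorem [20, Sect. 4] shows that the active blocks dominate a finite-range dependent oriented percolation whose sites are open with probability $1-o(1)$. By [21], this dominates independent oriented percolation with parameter $1-o(1)$. So one active block survives with probability $1-o(1)$. Starting from the full lattice, the central block is active with probability $1-o(1)$, uniformly over even stages.

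Given $\varepsilon>0$, the mean-field flow brings a profile that is dense on a long interval within $\varepsilon$ of $5/6$ at its center, in a fixed time. By translation invariance, $E\Psi_\theta\hat\xi_t(0)$ equals the density up to $O(\theta)$. Lemma 1 with $\theta$ small therefore puts the density within $2\varepsilon$ of $5/6$ at arbitrarily late times. Hence $\rho=5/6+o(1)$.

By (8), extinction applies at $\lambda_0-e^{-c_1N/2}$, and survival applies at every $\lambda\ge\lambda_0+e^{-c_1N/2}$ in $J$. Thus
$$|\lambda_c-\lambda_0|\le e^{-c_1N/2},\tag{9}$$
and the theorem follows. ∎

We turn to spreading. The seed is a filled interval of length $N^3$ centered at the origin. Let $P(t)$ be the survival probability, $P_\infty$ its limit, and $\mathcal M(t)$ the mean number of particles over all runs. Let $R^2(t)$ be the mean-square distance of the particles from the origin, averaged over surviving runs.

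Write $X\lesssim Y$ if $X\le\exp(CN^{14/15})Y$, and $X\approx Y$ if this holds in both directions. These relations are insensitive to powers of $N$, and hence to our choice of units.

**Theorem 2.** *Let $D$ be sufficiently close to $1$, and let $\lambda=\lambda_c+\Delta$ with $0\le\Delta\le N^{-1/5}$. Uniformly for $2N\le t\le e^{2c_2N}$,*
$$P(t)\approx t^{-1/2}+\Delta,\qquad\mathcal M(t)\approx1+\Delta^2t,\qquad R^2(t)\approx t+\Delta^2t^2 .$$
*If also $\Delta\ge e^{-c_2N}$, then $P_\infty\approx\Delta$.*

*Proof.* Put $n=\lfloor t/\tau\rfloor$. By (8) and (9),
$$v\ge-1/n,\qquad|v|+n^{-1/2}\approx\max(v,0)+n^{-1/2}\approx\Delta+t^{-1/2}.$$
The exceptional events of Lemmas 3 and 6 have total probability at most $e^{-c_0N/2}$. By the Poisson bound and Cauchy–Schwarz, their contribution to every moment used below is $o(1/n)$.

Let $G_j$ be the sum of $U(\omega^+_j)$ and of $U$ evaluated at the mirror image of $\omega_j^-$. Then
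$$r_j-l_j-2W\le G_j\le r_j-l_j .$$
By (5), $G_j-2vj$ is a martingale, and the increments of $G$ are at most $6W$ in absolute value. By Lemma 7(a), their conditional variance is at least $\sigma^2$ whenever $\omega_j^+$ is good. These statements hold at any separation of the edges and need no independence between them. We derive three bounds.

*Survival probability.* If $G_j<-2W$ the edges have crossed, and by Lemma 6 the colony is dead. Put
$$Y_j=G_j+8W,\qquad\kappa=4|v|/\sigma^2+n^{-1/2}.$$
Stop when $G_j<-2W$, when $Y_j\ge1/(4\kappa)$, or when $\omega_j^+$ is not good. We may assume $\kappa Y_0<1/8$, since otherwise (10) is trivial. Then $0\le Y_j\le1/(2\kappa)$ up to and including the stopping time, so $Y_j-\kappa Y_j^2\ge Y_j/2$.

Before stopping, the mean increment of $Y_j-\kappa Y_j^2$ is at most $2|v|-\kappa\sigma^2\le-\kappa\sigma^2/2$. By optional stopping, the upper exit has probability at most $8\kappa Y_0$, and the mean stopping time is at most $2Y_0/(\kappa\sigma^2)$. Therefore
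$$P(t)\le8\kappa Y_0+\frac{2Y_0}{\kappa\sigma^2n}+e^{-c_0N/2}\lesssim t^{-1/2}+\Delta .\tag{10}$$

*Extent.* Apply Azuma's inequality to each edge, then Lemma 6, and the Poisson bound for the last incomplete step. Outside an event of probability $Ce^{-c_0N/2}$, the colony lies within a distance
$$N^3+|v|n+CNW\sqrt n\lesssim\sqrt t+\Delta t\tag{11}$$
of the origin.

*Population.* Let $T$ be the first $j$ with $G_j\le10W$. Optional stopping gives
$$E[G_n;T>n]\ge G_0-10W+2v\,E\min(T,n).$$
For $v\le0$ the right side is at least $N^3/2$. For $v>0$, Hoeffding's lemma shows that $\exp(-vG_j/9W^2)$ is a supermartingale, and so
$$P(T=\infty)\ge cv/W^2 .\tag{12}$$
The right side is then at least $N^3/2+cv^2n/W^2$. On $\{T>n\}$, Lemmas 6 and 3(a) give $\bar\xi_t\ge3/4$ on an interval of length $G_n/3$. By (1), this requires at least $cNG_n$ particles. Hence
$$\mathcal M(t)\gtrsim1+\Delta^2t,\qquad\mathcal M(t)\ge cN^4.\tag{13}$$

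These bounds imply their converses. By (11), $\mathcal M(t)\lesssim(\sqrt t+\Delta t)P(t)$. Combining this with (10) gives the upper bound on $\mathcal M$, and combining it with (13) gives the lower bound on $P$. Equation (11) also gives the upper bound on $R^2$. Any $k$ particles on distinct sites have mean-square distance at least $c(k^2-1)/N^2$ from the origin. By Jensen's inequality,
$$R^2(t)\gtrsim(\mathcal M(t)/P(t))^2\gtrsim t+\Delta^2t^2 .$$

Finally let $\Delta\ge e^{-c_2N}$, so that $v\approx\Delta$ and $v\ge e^{-c_1N}$. Taking $t=\max(\Delta^{-2},2N)$ in (10) gives $P_\infty\lesssim\Delta$. For the converse, take $L$ and $n$ from the survival part of Theorem 1. On $\{T=\infty\}$, Azuma's inequality and Lemma 6 make the central block active after $n$ steps, outside an event of probability $Ce^{-c_0N/2}$. The colony then survives with probability $1-o(1)$. By (12), $P_\infty\gtrsim\Delta$. ∎

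The exponents follow at once. Fix $0<a\le c_2$ and let $D\to1$. At $\Delta=0$ and $t=e^{aN}$,
$$-\frac{\log P(t)}{\log t}\to\frac12,\qquad\frac{\log\mathcal M(t)}{\log t}\to0,\qquad\frac{\log R^2(t)}{\log t}\to1 .$$
At $\Delta=e^{-aN}$,
$$\frac{\log P_\infty}{\log\Delta}\to1,\qquad\frac{\log\rho}{\log\Delta}\to0 .$$
Thus $\delta=1/2$, $\eta=0$, $z=1$, $\beta'=1$ and $\beta=0$, and the fractal dimension is $2(\eta+\delta)/z=1$. The crossover to linear growth at $t\approx\Delta^{-2}$ and $R\approx\Delta^{-1}$ gives $\nu_\parallel=2$ and $\nu_\perp=1$. These are the CDP values.

## 5 Conclusion

At high diffusion the triplet-creation model behaves as a discontinuous transition of the CDP class down to a resolution $\exp[-c(1-D)^{-1/2}]$. The density rises by $5/6+o(1)$, the stationary and spreading thresholds coincide to that accuracy, and the exponents reported in [3] hold up to exponentially long times. The known width of the transition is thereby reduced from $o(1)$ [9, 11] to an exponentially small quantity.

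The theorems also constrain the opposing view. If the critical behavior is ultimately DP, as argued in [5–7], it cannot appear in the spreading of our seed before a time exponential in $(1-D)^{-1/2}$. Nor can it appear in the density outside an exponentially small interval. For $D$ near $1$, a simulation whose duration grows only as a power of $1/(1-D)$ cannot detect it.

Two limitations remain. Our constants are not explicit, so the theorems make no assertion at a specified value such as $D=0.98$. We have also not determined whether $\rho(\lambda_e)$ vanishes at fixed $D$. That question depends on the exponentially rare formation of large holes, which our estimates bound from above but do not follow afterwards.

## References

1. R. Dickman, T. Tomé, Phys. Rev. A **44**, 4833 (1991)
2. C.E. Fiore, M.J. de Oliveira, Phys. Rev. E **70**, 046131 (2004)
3. G.O. Cardozo, J.F. Fontanari, *Revisiting the nonequilibrium phase transition of the triplet-creation model*, cond-mat/0607691
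4. J.W. Essam, J. Phys. A **22**, 4927 (1989)
5. H. Hinrichsen, cond-mat/0006212
6. S.-C. Park, *Absence of the discontinuous transition in the one-dimensional triplet creation model*, arXiv:0903.3436
7. G. Ódor, R. Dickman, *On the absorbing-state phase transition in the one-dimensional triplet creation model*, arXiv:0907.0112
8. A. De Masi, P.A. Ferrari, J.L. Lebowitz, J. Stat. Phys. **44**, 589 (1986)
9. R. Durrett, C. Neuhauser, Ann. Probab. **22**, 289 (1994)
10. R. Durrett, *Continuous phase transitions in the k-creation process without stirring in d = 1*, arXiv:2609.35320
11. R. Durrett, *Discontinuous phase transitions in the one-dimensional pair and triplet creation processes*, arXiv:2608.29878
12. R. Durrett, Ann. Probab. **8**, 890 (1980)
13. T. Funaki, C. Landim, S. Sethuraman, *Linear fluctuation of interfaces in Glauber-Kawasaki dynamics*, arXiv:2412.04015
14. P.C. Fife, J.B. McLeod, Arch. Rational Mech. Anal. **65**, 335 (1977)
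15. H. Berestycki, F. Hamel, *Generalized travelling waves for reaction-diffusion equations*, Contemp. Math. **446**, 101 (2007)
16. P.A. Ferrari, E. Presutti, E. Scacciatelli, M.E. Vares, Stochastic Process. Appl. **39**, 89 (1991)
17. J. Borcea, P. Brändén, T.M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009)
18. R. Pemantle, Y. Peres, Combin. Probab. Comput. **23**, 140 (2014)
19. R. Bubley, M. Dyer, in *Proc. 38th IEEE Symposium on Foundations of Computer Science* (1997), p. 223
20. R. Durrett, *Ten lectures on particle systems*, Lecture Notes in Math. **1608** (Springer, Berlin, 1995)
21. T.M. Liggett, R.H. Schonmann, A.M. Stacey, Ann. Probab. **25**, 71 (1997)
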